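\documentclass{llncs}
\usepackage{amsmath,amssymb,boxedminipage}
\def\R{{\mathbb R}}
\newcommand{\NP}{{\sf NP}}

\begin{document}
\title{Matching Games with a Stable Core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A $b$-matching game is given by a graph $G=(N,E)$ with vertex capacities $b$ and edge weights $w$. A coalition is worth the maximum weight of a $b$-matching on its members. The core is stable, in the sense of von Neumann and Morgenstern, if every imputation outside it is dominated by an imputation inside it. Solymosi and Raghavan (2001) characterized core stability for the case in which $G$ is bipartite and $b\equiv 1$. We determine what happens when either restriction is lifted.
\begin{itemize}
\item For $b\equiv 1$ and arbitrary $G$, the core is stable if and only if every player receives zero in some core allocation. This remains true if the grand coalition receives a subsidy. Hence core stability, and the least subsidy that ensures it, can be computed in polynomial time.
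\item For $b\leq 2$, deciding core stability is co-\NP-hard, even if $G$ is bipartite, $w\equiv 1$ and the core is a line segment.
\item For $b\equiv 1$, extendability is equivalent to largeness of the core and can be tested in polynomial time. Exactness, which coincides with these properties on bipartite graphs, is co-\NP-complete on general graphs.
\end{itemize}
\end{abstract}

\section{Introduction}\label{s-intro}

The members of a tennis club want to enter a doubles tournament. Every possible pair knows how much prize money it would win. The club selects the pairs, collects the money, perhaps adds a sum from a sponsor, and divides the total. Its rule is that no two members together may receive less than they could win as a pair. Now somebody proposes a division that breaks the rule. The board would like to reply with a division that obeys the rule, and with two members who both prefer this reply and could earn their shares in it by themselves. Does the board have such a reply to every proposal? If not, how much must the sponsor contribute? And what changes if some members may play with two partners?

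These are questions about the stability of the core of a cooperative game. We first make them precise.

\subsection{Our Model}

A {\it cooperative game} $(N,v)$ has a set $N$ of $n\geq 2$ players and a value $v(S)$ for each coalition $S\subseteq N$, where $v(\emptyset)=0$. For $x\in\R^N$ we put $x(S)=\sum_{i\in S}x_i$. An {\it imputation} is a vector $x$ with $x(N)=v(N)$ and $x_i\geq v(\{i\})$ for all $i$. It is a {\it core allocation} if $x(S)\geq v(S)$ for all $S$, and the {\it core} is the set of these allocations. An imputation $x$ {\it dominates} an imputation $y$ {\it via} $S\neq\emptyset$ if
\[
x(S)\leq v(S)\qquad\mbox{and}\qquad x_i>y_i\ \mbox{ for all } i\in S.
\]
This implies $y(S)<v(S)$, so a core allocation is never dominated. The core is {\it stable} if every imputation outside the core is dominated by a core allocation. In that case it is the unique stable set of the game~\cite{NM44}.

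Let $G=(N,E)$ be a simple graph with $m$ edges, positive integer capacities $b(i)$ and positive rational weights $w(ij)$. We put $w(ij)=0$ if $ij\notin E$, also when $i=j$. A {\it $b$-matching} is an edge set with at most $b(i)$ edges at each vertex $i$, and it {\it saturates} $i$ if this bound is attained. In the {\it $b$-matching game} $(G,b,w)$, the value $v(S)$ is the largest weight of a $b$-matching in $G[S]$. For $b\equiv 1$ we speak of a {\it matching game}, and if $G$ is also bipartite, of an {\it assignment game}. We study the following problem.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Core Stability}\\[2pt]
\begin{tabular}{ r p{0.78\textwidth}}
\textit{Instance:} & a $b$-matching game $(G,b,w)$\\
\textit{Question:} & is its core stable?
\end{tabular}
\end{boxedminipage}
\end{center}

A matching game {\it with subsidy} $\sigma\geq 0$ is obtained by adding $\sigma$ to $v(N)$ and leaving all other values unchanged (compare~\cite{BEMPZRR09}). Up to normalizing the values of single players to zero, these are exactly the superadditive games in which every proper coalition can earn its value by splitting into singletons and pairs. Unless a subsidy is mentioned, it is zero.

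\medskip
\noindent
{\it Example 1.} Let $G$ be a triangle with $b\equiv 1$ and $w\equiv 1$. The core is empty. With subsidy $\frac12$ it consists of $(\frac12,\frac12,\frac12)$, which does not dominate $(0,\frac12,1)$. Theorem~\ref{t-main} will show that the core is stable exactly when $\sigma\geq 1$.

\medskip
\noindent
{\it Example 2.} Let $G$ be the complete graph on four vertices, with $b\equiv 1$ and $w\equiv 1$. A perfect matching gives every player a best possible partner. Nevertheless the core is not stable: its only element $(\frac12,\frac12,\frac12,\frac12)$ does not dominate $(0,1,\frac12,\frac12)$.

\subsection{Known Results}\label{s-known}

{\it General games.} Lucas~\cite{Lu69} showed that a game need not have a stable set, and Deng and Papadimitriou~\cite{DP94} drew attention to the algorithmic questions that stable sets raise. Grabisch and Sudh\"olter~\cite{GS24} characterized core stability by a finite test, which does not run in time polynomial in $n$.

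Most positive results go through one of two stronger properties. The core is {\it large} if for every $y\in\R^N$ with $y(S)\geq v(S)$ for all $S$ there is a core allocation $x\leq y$. The game is {\it extendable} if every core allocation of every subgame is the restriction of a core allocation of the whole game. Largeness implies extendability, and extendability implies core stability~\cite{KS86,Sh82}; see~\cite{GPR99} for the way these properties depend on $v(N)$. We also need two related notions. A game is {\it exact} if for every $S$ there is a core allocation $x$ with $x(S)=v(S)$. It is {\it totally balanced} if all its subgames have a non-empty core.

\medskip
\noindent
{\it Assignment games.} The closest earlier result is due to Solymosi and Raghavan~\cite{SR01}; a second proof was given by Atay~\cite{At16}. An assignment game has a stable core if and only if it has a {\it dominant diagonal}, meaning that a maximum weight matching contains a heaviest edge at every non-isolated player. Equivalently, each player receives zero in some core allocation. Solymosi and Raghavan also proved that largeness, extendability and exactness coincide for assignment games, and characterized them by inequalities on the weights.

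\medskip
\noindent
{\it Other games on graphs.} Core stability has been characterized for minimum colouring games on perfect graphs~\cite{BO06}, for vertex cover games~\cite{FKZ08} and for flow games with equal capacities~\cite{FFLS10}.

\medskip
\noindent
{\it Matching games and $b$-matching games.} Non-emptiness of the core of a matching game can be tested in $O(nm+n^2\log n)$ time by passing to a bipartite double of $G$~\cite{BKP12}. Bir\'o, Kern, Paulusma and Wojuteczky~\cite{BKPW18} used this doubling for arbitrary capacities. They also showed that core membership is polynomial-time solvable for $b\leq 2$ and co-\NP-complete for $b\equiv 3$. Further results are surveyed in~\cite{BBJPY23}. As far as we know, the complexity of {\sc Core Stability} was open both for non-bipartite graphs and for capacities above~1. Example~2 shows that a dominant diagonal does not suffice on general graphs.

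\subsection{Our Results}\label{s-our}

After collecting three lemmas in Section~\ref{s-prelim}, we characterize the matching games with a stable core in Section~\ref{s-one}, for every graph and every subsidy (Theorem~\ref{t-main}). The proof cuts the difference between an imputation and a minimum fractional vertex cover into slices, and uses these slices to walk from the cover towards the imputation. The characterization gives a polynomial-time algorithm (Theorem~\ref{t-algo}).

In Section~\ref{s-two} we show that this is as far as one can go: {\sc Core Stability} is co-\NP-hard for $b\leq 2$ (Theorem~\ref{t-hard}). In the hard instances only coalitions of at most three players matter. So the boundary is sharp in terms of both capacity and coalition size, and it lies lower than the boundary for core membership.

In Section~\ref{s-related} we classify largeness, extendability, exactness and total balancedness of matching games (Theorems~\ref{t-large} and~\ref{t-exact}). Section~\ref{s-con} lists some remaining questions.

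\section{Preliminaries}\label{s-prelim}

A vector $x\in\R^N$ {\it violates} an edge $ij$ if $x_i+x_j<w(ij)$, and $ij$ is {\it tight} in $x$ if equality holds. A {\it cover} is a nonnegative vector that violates no edge. Its {\it cost} is $x(N)$. Let $\tau=\tau(G,w)$ be the least cost of a cover; a cover of this cost is {\it minimum}. Let $\tau_i$ be the least cost of a cover with $x_i=0$.

In a matching game with subsidy, the core allocations are the covers of cost $v(N)$. We call a cover {\it affordable} if its cost is at most $v(N)$.

\begin{lemma}\label{l-afford}
Let $y$ be an imputation of a matching game with subsidy. If an affordable cover $x$ has a tight edge $ij$ with $x_i>y_i$ and $x_j>y_j$, then $y$ is dominated by a core allocation.
\end{lemma}

\begin{proof}
As $y_i+y_j<w(ij)\leq y(N)$, there is a third player. Add $v(N)-x(N)$ to her entry of $x$. The result lies in the core and dominates $y$ via $\{i,j\}$.\qed
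\end{proof}

The next lemma is a well-known necessary condition for core stability. We include the short argument.

\begin{lemma}\label{l-zero}
Let $(N,v)$ be a game with $v(N)\geq 0$ and $v(\{i\})=0$ for all $i$. If its core is stable, then every player receives zero in some core allocation.
\end{lemma}

\begin{proof}
Imputations exist, so a stable core is non-empty. Let $x$ minimize $x_i$ over the core, and suppose that $x_i>0$. Obtain $y$ from $x$ by moving the whole payoff of $i$ to another player. Then $y$ is not in the core, so a core allocation $z$ dominates it via some $S$. From $y(S)<v(S)\leq x(S)$ we get $i\in S$ and $S\neq\{i\}$. Now $z_i\geq x_i$, and $z_j>y_j\geq x_j$ for all other $j\in S$. Hence $z(S)>x(S)\geq v(S)$, a contradiction.\qed
\end{proof}

For $d\in\R^N$ and $0\leq s\leq t\leq\infty$ we define the {\it slice} $d[s,t]\in\R^N$ by
\[
d[s,t]_i=\mathrm{sign}(d_i)\big(\min\{|d_i|,t\}-\min\{|d_i|,s\}\big).
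\]
Thus $d[0,\infty]=d$ and $d[r,s]+d[s,t]=d[r,t]$. Such truncations are familiar from the theory of $L^\natural$-convex sets~\cite{Mu03}. We need only the following property.

\begin{lemma}\label{l-slice}
Let $x$ be a cover, $y\geq 0$, $d=y-x$ and $z=x+d[s,t]$. Then each $z_i$ lies between $x_i$ and $y_i$, and every edge violated by $z$ is violated by $y$.
\end{lemma}

\begin{proof}
We have $d[s,t]_i=\varphi(d_i)$ for a function $\varphi$ that is odd, non-decreasing and 1-Lipschitz. So $\varphi(d_i)$ lies between $0$ and $d_i$, and $\varphi(d_i)+\varphi(d_j)=\varphi(d_i)-\varphi(-d_j)$ lies between $0$ and $d_i+d_j$. Hence $z_i+z_j\geq\min\{x_i+x_j,\,y_i+y_j\}$.\qed
\end{proof}

\section{The Case $b\equiv 1$}\label{s-one}

We prove the characterization in Section~\ref{s-char} and turn it into an algorithm in Section~\ref{s-algo}.

\subsection{Characterizing Stable Cores}\label{s-char}

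We first deal with edges that are tight in some minimum cover.

\begin{lemma}\label{l-tight}
Consider a matching game with subsidy in which $v(N)\geq\tau_i$ for all $i\in N$. If an imputation $y$ violates an edge that is tight in some minimum cover, then $y$ is dominated by a core allocation.
\end{lemma}

\begin{proof}
Let $ij$ be violated by $y$ and tight in the minimum cover $x$. Take an affordable cover $u$ with $u_i=0$. Put $d=u-x$ and $t=x_i$, and let
\[
z=x+d[0,t],\qquad z'=x+d[t,\infty].
\]
Both are covers by Lemma~\ref{l-slice}. As $z(N)+z'(N)=\tau+u(N)$ and $z'(N)\geq\tau$, the cover $z$ is affordable. We have $z_i=0$ and $z_j\leq x_j+t=w(ij)$, so $(z_i,z_j)=(0,w(ij))$.

By symmetry, some affordable cover has entries $(w(ij),0)$ at $i$ and $j$. Convex combinations of these two covers realize every division of $w(ij)$ into two nonnegative parts. As $y\geq 0$ and $y_i+y_j<w(ij)$, one such division exceeds $y$ at both $i$ and $j$. Now apply Lemma~\ref{l-afford}.\qed
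\end{proof}

We can now prove our main result.

\begin{theorem}\label{t-main}
For a matching game with subsidy $\sigma\geq 0$, the following are equivalent:
\begin{itemize}
\item[(i)] the core is stable;
\item[(ii)] every player receives zero in some core allocation;
\item[(iii)] $v(N)\geq\max_{i\in N}\tau_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{l-zero} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds by the definition of $\tau_i$. Assume (iii), and suppose that $y$ is an imputation outside the core that no core allocation dominates. Call an edge {\it bad} if $y$ violates it. Bad edges exist, and by Lemma~\ref{l-tight},
\begin{equation}\label{e-bad}
\mbox{no bad edge is tight in any minimum cover.}
\end{equation}
Fix a minimum cover $x$ and put $d=y-x$. Every bad edge $ij$ has $d_i+d_j<0$.

\medskip
\noindent
{\bf Claim 1.} {\it Every slice satisfies $d[s,t](N)\geq 0$. The inequality is strict if $x+d[s,t]$ is not a cover.}

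\smallskip
\noindent
Put $z=x+d[s,t]$. If $z$ is a cover, then $z(N)\geq\tau=x(N)$. Otherwise, let $z'=x+\lambda(z-x)$ be the last cover on the segment from $x$ to $z$. As $z\geq 0$, some edge is tight in $z'$ and violated by $z$. This edge is bad by Lemma~\ref{l-slice}. By (\ref{e-bad}) we get $z'(N)>\tau$, and hence $z(N)>x(N)$. This proves Claim~1.

\medskip
\noindent
Let $h$ be the maximum of $0$ and all numbers $d_j$ for which $j$ is an end of a bad edge.

\medskip
\noindent
{\bf Claim 2.} {\it For $0\leq t\leq h$, the vector $x+d[0,t]$ has cost less than $v(N)$.}

\smallskip
\noindent
We first check that $z=x+d[h,\infty]$ is not a cover. If $h=0$, then $z=y$. Otherwise take a bad edge $ij$ with $d_j=h$. Then $d_i<-h$, so $z_i=y_i+h$ and $z_j=y_j-h$, and $z$ violates $ij$. Claim~1 now gives $d[h,\infty](N)>0$ and $d[t,h](N)\geq 0$. As $x+d[0,t]=y-d[t,h]-d[h,\infty]$, Claim~2 follows.

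\medskip
\noindent
Consider the continuous path from $x$ to $y$ that first runs through the points $x+d[0,t]$ for $0\leq t\leq h$, and then follows the straight segment from $x+d[0,h]$ to $y$. By Claim~2, every point of the path other than $y$ has cost less than $v(N)$. By Lemma~\ref{l-slice} and convexity, every point of the path lies coordinatewise between $x$ and $y$ and violates only bad edges. The path starts in the closed set of covers and ends outside it. Let $z$ be the last cover on the path. Then $z(N)<v(N)$, and some bad edge $ij$ is tight in $z$.

We show that $z_j\geq y_j$. This is clear if $d_j\leq 0$. Let $d_j>0$, so that $d_j\leq h$ and $d_i<-d_j$. For $t\leq d_j$, the entries of $x+d[0,t]$ at $i$ and $j$ add up to $x_i+x_j$, which exceeds $w(ij)$ by (\ref{e-bad}). Hence $z$ comes after $x+d[0,d_j]$ on the path. From that point on, the entry at $j$ equals $y_j$. So $z_j\geq y_j$ in both cases, and by symmetry $z_i\geq y_i$.

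As $z_i+z_j=w(ij)>y_i+y_j$, we may assume that $z_i>y_i$. Decrease $z_i$ by $\epsilon$ and increase all other entries of $z$ by $\epsilon$. For small $\epsilon>0$ the result is an affordable cover in which $ij$ is tight and both $i$ and $j$ receive more than in $y$. By Lemma~\ref{l-afford}, this contradicts the choice of $y$.\qed
\end{proof}

For bipartite graphs and $\sigma=0$ we recover the theorem of Solymosi and Raghavan~\cite{SR01}. Theorem~\ref{t-main} also shows that a stable core stays stable when the subsidy grows. In Example~1 we have $\tau_i=2$, and in Example~2 we have $\tau_i=3$. So in both the core is stable exactly when $\sigma\geq 1$.

\subsection{Testing Core Stability Efficiently}\label{s-algo}

\begin{theorem}\label{t-algo}
For a matching game, the least subsidy that makes the core stable can be computed in $O(n^2m+n^3\log n)$ time. In particular, {\sc Core Stability} can be solved within this time if $b\equiv 1$.
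\end{theorem}

\begin{proof}
Let $\nu$ be the maximum weight of a matching in $G$. Every cover has cost at least $\nu$, so by Theorem~\ref{t-main} the least subsidy is $\max_i\tau_i-\nu$.

A cover with $x_i=0$ has $x_j\geq w(ij)$ for all $j$. Substituting $x_j=w(ij)+x'_j$ gives
\[
\tau_i=\sum_{j\neq i}w(ij)+\tau(G-i,w^i),
\]
where $w^i(jk)=\max\{0,\,w(jk)-w(ij)-w(ik)\}$.

To compute a value $\tau(H,c)$ we use the bipartite double of $H$, as in~\cite{BKP12,BKPW18,NT75}. It has two copies $j',j''$ of each vertex $j$, and edges $j'k''$ and $j''k'$ of weight $c(jk)$ for each edge $jk$. A cover of $H$ can be copied to both sides, and a cover of the double can be averaged over the two sides. So the least cost of a cover of the double is $2\tau(H,c)$. By Egerv\'ary's theorem this is the maximum weight of a matching in the double.

Altogether we solve $n+1$ maximum weight matching problems, each in $O(nm+n^2\log n)$ time~\cite{Ga90}.\qed
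\end{proof}

\section{The Case $b\leq 2$}\label{s-two}

Our reduction goes through a non-strict variant of the betweenness problem~\cite{Op79}. A {\it betweenness system} consists of a finite set $U$ and a set $\mathcal T$ of triples $(u;u',u'')$ of distinct elements of $U$. We call $u$ the {\it middle} of the triple. A function $\ell:U\to\R$ is {\it consistent} if
\[
\min\{\ell(u'),\ell(u'')\}\leq\ell(u)\leq\max\{\ell(u'),\ell(u'')\}
\quad\mbox{for all }(u;u',u'')\in\mathcal T.
\]
The system is {\it connected} if the graph on $U$ with edges $uu'$ and $uu''$ for all triples is connected. Constant functions are consistent, and consistency is preserved by affine maps of $\R$. Non-constant solutions of Boolean constraint problems were studied in general by Creignou and H\'ebrard~\cite{CH97}. We give a direct proof of the case we need.

\begin{lemma}\label{l-between}
It is \NP-hard to decide whether a connected betweenness system has a non-constant consistent function.
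\end{lemma}

\begin{proof}
Take an instance of {\sc 3-Sat} with three distinct literals in each clause. Let $U$ consist of two elements $\top$ and $\bot$, all literals, and an element $g_C$ for each clause $C$. For each variable $p$ we take the triples
\[
(p;\top,\bot),\quad(\bar p;\top,\bot),\quad(\top;p,\bar p),\quad(\bot;p,\bar p).
\]
For each clause $C=c_1\vee c_2\vee c_3$ we take $(g_C;c_1,c_2)$ and $(\top;g_C,c_3)$. This system is connected.

Given a satisfying assignment, let $\ell$ give each literal its truth value, and put $\ell(\top)=1$, $\ell(\bot)=0$ and $\ell(g_C)=\max\{\ell(c_1),\ell(c_2)\}$. This function is consistent and non-constant.

Conversely, let $\ell$ be consistent and non-constant. All its values lie between $\ell(\top)$ and $\ell(\bot)$, so these two differ. After an affine map, $\ell(\top)=1$ and $\ell(\bot)=0$. The triples of a variable $p$ then force $\{\ell(p),\ell(\bar p)\}=\{0,1\}$. The triples of a clause force $\ell(g_C)=1$ or $\ell(c_3)=1$, and in the first case $\ell(c_1)=1$ or $\ell(c_2)=1$. So $\ell$ defines a satisfying assignment.\qed
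\end{proof}

\begin{theorem}\label{t-hard}
{\sc Core Stability} is co-\NP-complete for games with $b\leq 2$ in which no two players of capacity~$2$ are adjacent. Hardness holds even if $G$ is bipartite, $w\equiv 1$, the core is a line segment and every player receives zero in some core allocation.
\end{theorem}

\begin{proof}
We first prove membership in co-\NP. Each component of a $b$-matching has at most three vertices. Hence the core is determined by the equation $x(N)=v(N)$ and the inequalities for coalitions of size at most~3. Moreover, domination via $S$ implies domination via a component of a maximum weight $b$-matching of $G[S]$. The value $v(N)$ is computable in polynomial time. So, for a given $y$, polynomially many linear programs decide whether $y$ is a {\it witness}, that is, an imputation outside the core that no core allocation dominates.

Suppose that a witness $y$ exists. For $1\leq|S|\leq 3$, let $F_S$ be the face of the core on which $x(S)=v(S)$. If $F_S\neq\emptyset$, let $Q_S$ be the set of vectors that are bounded above on $S$ by a point of $F_S$. The imputations dominated via $S$ by a core allocation are those in the interior of $Q_S$. The vertices of $F_S$ have polynomial encoding size, so $Q_S$ is defined by inequalities each of which has polynomial encoding size~\cite[Theorem~10.2]{Sc86}. For each $Q_S$, pick one such inequality that $y$ does not satisfy strictly, and reverse it. Pick also a coalition $S_0$ with $y(S_0)<v(S_0)$. Minimize $z(S_0)$ over the imputations $z$ that satisfy the reversed inequalities. An optimal vertex of this linear program is a witness of polynomial size.

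\medskip
\noindent
For hardness, let $(U,\mathcal T)$ be a connected betweenness system, and let $r_u$ be the number of triples with middle $u$. We construct a bipartite graph $G$ with sides $I$ and $J$ and unit weights.
\begin{itemize}
\item For each $u\in U$ take sets $A_u\subseteq I$ and $B_u\subseteq J$, each of $2r_u+2$ players of capacity~1. Add all edges between $A_u$ and $B_u$.
\item For each triple $t=(u;u',u'')$ take players $p_t\in I$ and $q_t\in J$ of capacity~2. Join $q_t$ to all of $A_u$, to one player of $A_{u'}$ and to one player of $A_{u''}$. Join $p_t$ to all of $B_u$, to one player of $B_{u'}$ and to one player of $B_{u''}$.
\end{itemize}
The {\it block} of $u$ consists of $A_u$, $B_u$ and the players $p_t,q_t$ of the triples with middle $u$. Each block has a $b$-matching that saturates all its players: give every $q_t$ two players of $A_u$, give every $p_t$ two players of $B_u$, and pair the remaining four. Hence $v(N)=b(I)=b(J)$.

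For an imputation $y$ we define the {\it level} of a player by
\[
\ell(i)=\frac{y_i}{b(i)}\quad(i\in I),\qquad \ell(j)=1-\frac{y_j}{b(j)}\quad(j\in J).
\]
Then $\ell\geq 0$ on $I$ and $\ell\leq 1$ on $J$, and $y(N)=v(N)$ reads
\begin{equation}\label{e-balance}
\sum_{i\in I}b(i)\ell(i)-\sum_{j\in J}b(j)\ell(j)=0.
\end{equation}
Let $x^\theta$ be the imputation in which all levels equal $\theta$, and let $D=\{x^\theta:0\leq\theta\leq 1\}$. A $b$-matching of $G[S]$ has at most $\min\{b(S\cap I),b(S\cap J)\}$ edges, so $D$ is contained in the core. For $0<\theta<1$ we have $x^\theta(S)=v(S)$ if and only if a $b$-matching of $G[S]$ saturates all of $S$.

\medskip
\noindent
{\bf Claim 1.} {\it An imputation $y$ is dominated by no point of $D$ if and only if its levels are constant on each block and form a consistent function on $U$.}

\smallskip
\noindent
Suppose that $x^\theta$ dominates $y$ via $S$. Then $x^\theta$ is positive on $S$. So $v(S)>0$, the set $S$ meets both sides, and $0<\theta<1$. Hence a $b$-matching of $G[S]$ saturates $S$, and $x^\theta$ also dominates $y$ via each of its components. Such a component $K$ is an edge between two players of capacity~1, or a player of capacity~2 with two of her neighbours. For a set $K$ of this form, some point of $D$ dominates $y$ via $K$ if and only if $\max_{K\cap I}\ell<\min_{K\cap J}\ell$. Therefore no point of $D$ dominates $y$ if and only if the following hold:
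\begin{itemize}
\item[(a)] $\ell(i)\geq\ell(j)$ for all $u\in U$, $i\in A_u$ and $j\in B_u$;
\item[(b)] each $q_t$ has at most one neighbour of level less than $\ell(q_t)$;
\item[(c)] each $p_t$ has at most one neighbour of level greater than $\ell(p_t)$.
\end{itemize}
Assume (a)--(c), fix $u$, and put $k=2r_u+2$. Let $\alpha_1\leq\dots\leq\alpha_k$ be the levels in $A_u$, and let $\beta_1\geq\dots\geq\beta_k$ be those in $B_u$. By (a) we have $\alpha_1\geq\beta_1$. By (b) and (c), the $r_u$ triples $t$ with middle $u$ satisfy $\ell(q_t)\leq\alpha_2$ and $\ell(p_t)\geq\beta_2$. Summing over these triples gives
\[
\sum_{a=1}^k\alpha_a-2\sum_t\ell(q_t)\geq\alpha_1+\alpha_k,\qquad
\sum_{a=1}^k\beta_a-2\sum_t\ell(p_t)\leq\beta_1+\beta_k.
\]
So the block contributes at least $(\alpha_1-\beta_1)+(\alpha_k-\beta_k)\geq 0$ to the left side of (\ref{e-balance}). As this holds for every block, every contribution is zero. It follows that $\alpha_k=\beta_k$, so all levels in $A_u\cup B_u$ are equal. It also follows that $\ell(q_t)=\alpha_2$ and $\ell(p_t)=\beta_2$ for every triple $t$ with middle $u$. Thus the levels are constant on each block.

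Finally, suppose that the levels are constant on each block. Then (a) holds. For $t=(u;u',u'')$, condition (b) says that $\ell(u)\leq\max\{\ell(u'),\ell(u'')\}$, and condition (c) says that $\ell(u)\geq\min\{\ell(u'),\ell(u'')\}$. This proves Claim~1.

\medskip
\noindent
{\bf Claim 2.} {\it The core equals $D$.}

\smallskip
\noindent
A core allocation is not dominated, so its levels are constant on each block by Claim~1. Let $t=(u;u',u'')$. The coalition formed by $q_t$, a player of $A_u$ and the neighbour of $q_t$ in $A_{u'}$ has value~2. Hence $2(1-\ell(u))+\ell(u)+\ell(u')\geq 2$, that is, $\ell(u')\geq\ell(u)$. The corresponding coalition of $p_t$ gives $\ell(u')\leq\ell(u)$. In the same way $\ell(u'')=\ell(u)$. The system is connected, so all levels are equal. This proves Claim~2.

\medskip
\noindent
Every function $U\to[0,1]$ is the level function of an imputation, since it makes each block contribute zero to (\ref{e-balance}). Any non-constant consistent function can be rescaled into $[0,1]$. By the two claims, the core therefore fails to be stable if and only if the system has a non-constant consistent function. Hardness now follows from Lemma~\ref{l-between}. Note that every player receives zero in $x^0$ or in $x^1$.\qed
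\end{proof}

\section{Related Core Properties}\label{s-related}

We return to matching games without subsidy. If $M$ is a maximum weight matching and $x$ is a core allocation, then $x(N)=w(M)$. Hence all edges of $M$ are tight in $x$, and players not matched by $M$ receive zero.

\subsection{Largeness and Extendability}

The inequalities in the next theorem extend those found for assignment games in~\cite{SR01}.

\begin{theorem}\label{t-large}
Let $M$ be a maximum weight matching of a matching game. The following are equivalent:
\begin{itemize}
\item[(i)] the core is large;
\item[(ii)] the game is extendable;
\item[(iii)] for every $S$ with $|S|\leq 2$, some core allocation $x$ has $x(S)=v(S)$;
\item[(iv)] $M$ matches every non-isolated player, and
\[
w(ij)+w(i'k)\leq w(ii')+w(jk)
\]
for all $ii'\in M$ and all $j,k\in N\setminus\{i,i'\}$, where $j=k$ is allowed.
\end{itemize}
In particular, these properties can be tested in $O(n^3)$ time.
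\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Extend a core allocation of the subgame on $S$ to a cover $y$ by giving large payoffs to the other players. A core allocation $x\leq y$ has $x(S)\geq v(S)=y(S)$, so it agrees with $y$ on $S$.

(ii)$\Rightarrow$(iii). Subgames on at most two players have a non-empty core.

(iii)$\Rightarrow$(iv). Let $i$ be unmatched. For any $j$, a core allocation with $x_j=0$ also has $x_i=0$, so $w(ij)=0$. Now let $ii'\in M$. Given $j$ and $k$, take a core allocation with $x_j+x_k=w(jk)$. Then
\[
w(ij)+w(i'k)\leq x_i+x_j+x_{i'}+x_k=w(ii')+w(jk).
\]

(iv)$\Rightarrow$(i). Let $y$ be a cover, and let $x\leq y$ be a coordinatewise minimal cover. Every player with a positive entry lies on a tight edge, so unmatched players receive zero. Suppose that $x_i+x_{i'}>w(ii')$ for some $ii'\in M$, say with $x_i>0$. Let $ij$ be a tight edge; then $j\neq i'$. If $x_{i'}=0$, then (iv) with $k=j$ gives $x_i\leq w(ij)\leq w(ii')$, a contradiction. Otherwise there is a tight edge $i'k$ with $k\neq i$, and
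\[
x_i+x_{i'}=w(ij)+w(i'k)-x_j-x_k\leq w(ii')+w(jk)-x_j-x_k\leq w(ii'),
\]
again a contradiction. Hence $x(N)=w(M)$, so $x$ is in the core.\qed
\end{proof}

These properties are strictly stronger than core stability. The path on six vertices with unit weights satisfies Theorem~\ref{t-main}(ii), but its middle edge violates Theorem~\ref{t-large}(iv).

\subsection{Exactness and Total Balancedness}

With unit weights, a matching game is totally balanced if and only if $G$ is bipartite~\cite{DINZ00}. For general weights no such simple criterion can be expected. Our reduction follows the one for paths with forbidden pairs~\cite{GMO76}.

\begin{theorem}\label{t-exact}
A matching game is exact if and only if it is totally balanced and has a large core. Deciding exactness and deciding total balancedness are both co-\NP-complete, even for matching games with a large core and weights in $\{1,2,4\}$.
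\end{theorem}

\begin{proof}
An exact game is totally balanced, and its core is large by Theorem~\ref{t-large}. Conversely, a totally balanced extendable game is exact. Both problems are in co-\NP, because for a given coalition the required property can be checked by a matching computation and a linear program.

Take an instance of {\sc 3-Sat} with $q$ clauses, none of which contains two complementary literals. Number the occurrences of literals $1,\dots,3q$. Create vertices $u_0,\dots,u_q$ and the edge $u_0u_q$. For each occurrence $a$ in clause $h$, add a path from $u_{h-1}$ to $u_h$ with new inner vertices $z_{a,1},\dots,z_{a,4q-1}$. All these edges have weight~1. For each two complementary occurrences $a$ and $a'$, add an edge $z_{a,a'}z_{a',a}$ of weight~2. These edges form a matching. Finally, attach a new leaf to every vertex by an edge of weight~4.

Giving 4 to every non-leaf shows that the leaf edges form a maximum weight matching. This matching satisfies Theorem~\ref{t-large}(iv), so the core is large. It remains to show that the game is totally balanced if and only if the formula is unsatisfiable.

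An odd cycle of edges of weight~1 consists of $u_0u_q$ and one path for each clause. So the formula is satisfiable if and only if some such cycle spans no edge of weight~2. The vertices of such a cycle induce an odd cycle with unit weights, and this subgame has an empty core.

Now suppose that no such cycle exists, and let $S\subseteq N$. Give 0 to the leaves in $S$, give 4 to every non-leaf in $S$ whose leaf is in $S$, and remove all these players. Give 1 to both ends of every remaining edge of weight~2, and remove them too. What is left is bipartite with unit weights. Give 1 to the members of a smallest vertex cover of this graph and 0 to the rest. We obtain a cover of $G[S]$. By K\H{o}nig's theorem its cost is the weight of a matching of $G[S]$, so it lies in the core of the subgame.\qed
\end{proof}

\section{Future Work}\label{s-con}

Table~\ref{t-sum} summarizes the status of the four properties.

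\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & stable core & large core, extendable & exact\\
\hline
assignment games~\cite{SR01} & P & P & P\\
\hline
matching games & P & P & co-\NP-complete\\
\hline
$b$-matching games, $b\leq 2$ & co-\NP-hard & ? & co-\NP-hard\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{The complexity of testing core properties, where ``P'' denotes polynomial time. The last two rows follow from Theorems~\ref{t-algo}--\ref{t-exact}.}\label{t-sum}
\end{table}

Our proof of membership in co-\NP\ requires that players of capacity~2 are not adjacent. We do not know the exact position of {\sc Core Stability} in the polynomial hierarchy without this restriction, or for larger capacities. The complexity of largeness and extendability for $b\leq 2$ is also open.

The reduction in Theorem~\ref{t-hard} uses players of capacity~2 on both sides of the graph. Does the problem become polynomial-time solvable in many-to-one markets, where all players on one side have capacity~1?

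\end{document}
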